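\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\im}{{\rm i}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bP}{{\mathbf P}}
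\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotic stability of moving ground states of the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove Cuccagna's theorem on the asymptotic stability of moving ground states of the NLS in $\R^3$, for data in $H^1$ and with any number of internal modes, of any multiplicity. We do not extract the damping of the internal modes from their equations. We compute instead the $L^2$ norm of the wave they emit, which is bounded below by the Fermi golden rule and above by orbital stability. The proof needs no symplectic coordinates and no continuity argument, and the only dispersive estimates it quotes are those of the free Schr\"odinger group.
\end{abstract}

\section{Introduction}

We study the solutions of the nonlinear Schr\"odinger equation (NLS)
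\begin{equation}\label{NLS}
\im u_t=-\Delta u+\beta(|u|^2)u,\qquad u(0)=u_0\in H^1(\R^3),
\end{equation}
which start near an orbitally stable ground state. The datum has no symmetry, so the soliton can move. The linearization may have nonzero eigenvalues, the internal modes.

Cuccagna \cite{Cu2} proved that, under spectral and nondegeneracy hypotheses, such a solution splits for large times into a traveling ground state and a free wave. He took $u_0$ in the Schwartz class. Bambusi \cite{Ba} independently treated data in $H^1$; see also \cite{Cu3}. The main obstacle is that internal modes do not decay at the linear level. They decay through nonlinear coupling with the continuous spectrum, by the Fermi golden rule (FGR) of \cite{Si,BP,SW}. In \cite{Cu1,Cu2,Ba} this is seen after an application of the Darboux theorem and a sequence of Birkhoff transformations. The simplest proof known to us is that of Cuccagna and Maeda \cite{CM3}. They replace these changes of variables by an approximate solution, the refined profile of \cite{CM1,CM2}.

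All these proofs read the damping from the evolution of the discrete modes. One has to isolate there a small term with a sign, and for this the coordinates must be adapted to the symplectic form. The result is then coupled, in a continuity argument, with dispersive estimates for the nonselfadjoint linearization.

Here we look at the radiation. The internal modes act on it as a localized source, which oscillates at frequencies in the continuous spectrum. Such a source emits mass at the rate given by the FGR. Orbital stability bounds the total mass of the radiation. So the rate is integrable in time, and the modes decay. This brings three simplifications.
\begin{itemize}
\item Of the discrete modes we need to know only that they oscillate at nearly their linear frequencies. The profile is therefore a plain Taylor polynomial, without the orthogonality corrections of \cite{CM3}, and the radiation stays in a fixed subspace.
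\item We use no wave operators or decay estimates for the linearization. The linear estimates we need are derived below from the free flow and the Fredholm alternative.
\item The final inequalities are linear in the unknown norms, so no continuity argument is needed.
\end{itemize}

Much of the argument is borrowed. Proposition \ref{prop:profile} is a reduced version of the refined profile of \cite{CM3}. The treatment of the modulated flow in Lemmas \ref{lem:kernel} and \ref{lem:linear}, including the finite rank correction of the potential, follows Beceanu \cite{Be}; a related argument of Perelman is reproduced in \cite{Ba}. The proof of Lemma \ref{lem:LAP} is in essence Agmon's \cite{Ag}. The subtraction of the outgoing wave in Subsect.\ \ref{subsec:ii} goes back to \cite{BP,SW}. The closest precedent for our FGR step is the work of Kowalczyk and Martel \cite{KM} on kinks in dimension one, extended in \cite{CM4,CLY}. They test the radiation against a truncated generalized eigenfunction, bound the boundary terms by orbital stability, and conclude with virial estimates. What we add is the use of the mass identity \eqref{eq:mass} for the FGR step, and the simplifications it allows.

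\subsection{Statement of the main result}

The hypotheses are those of \cite{Cu2}, apart from its assumption (H11) that $u_0$ is a Schwartz function.
\begin{itemize}
\item[(H1)] $\beta\in C^\infty(\R,\R)$ and $\beta(0)=0$.
\item[(H2)] For some $p\in(1,5)$ and all $k\ge0$ we have $|\frac{d^k}{dv^k}\beta(v^2)|\le C_k|v|^{p-k-1}$ for $|v|\ge1$.
\item[(H3)] For $\omega$ in an open interval $\mathcal O\subset(0,\infty)$, the equation $-\Delta\phi+\omega\phi+\beta(\phi^2)\phi=0$ has a $C^1$ family of ground states, that is, of positive radial solutions $\phi_\omega\in H^1$.
\item[(H4)] $\frac{d}{d\omega}\|\phi_\omega\|_{L^2}^2>0$ in $\mathcal O$.
\item[(H5)] $L_+=-\Delta+\omega+\beta(\phi_\omega^2)+2\beta'(\phi_\omega^2)\phi_\omega^2$ has exactly one negative eigenvalue, and its kernel contains no nonzero radial function.
\item[(H6)] The linearization $\cH_\omega$ of Sect.\ \ref{sec:setup} has $m$ positive eigenvalues $\lambda_1(\omega)\le\dots\le\lambda_m(\omega)<\omega$, listed with their multiplicities. The multiplicities do not depend on $\omega$.
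\end{itemize}
We fix $\omega_1\in\mathcal O$ and write $\lambda=(\lambda_1,\dots,\lambda_m)$ for the eigenvalues at $\omega_1$. Let $N\ge1$ be the integer with $N\lambda_1<\omega_1\le(N+1)\lambda_1$. The remaining hypotheses are needed only at $\omega_1$.
\begin{itemize}
\item[(H7)] $\lambda\cdot\mu\ne\omega_1$ for all $\mu\in\Z^m$ with $|\mu|\le2N+3$.
\item[(H8)] The distinct values among the $\lambda_j$ satisfy no nontrivial relation with integer coefficients $\mu$ such that $|\mu|\le2N+3$.
\item[(H9)] The only eigenvalues of $\cH_{\omega_1}$ are $0$ and the $\pm\lambda_j$. The points $\pm\omega_1$ are not resonances: a solution of $\cH_{\omega_1}Y=\pm\omega_1Y$ with $\langle x\rangle^{-\sigma}Y\in L^2$ for all $\sigma>1/2$ is in $L^2$.
\item[(H10)] The Fermi golden rule \eqref{eq:FGR} of Sect.\ \ref{sec:profile} holds.
\end{itemize}
Set $\tau_Df=f(\cdot-D)$. A pair $(p,q)$ is admissible if $2/p+3/q=3/2$ and $2\le q\le6$.

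\begin{theorem}\label{thm:main}
Assume (H1)--(H10) and let $v_1\in\R^3$. There are $\eps_0,C>0$ such that, if
\[
\eps:=\inf_{\gamma\in\R,\,y\in\R^3}\|u_0-e^{\im\gamma}e^{\frac\im2v_1\cdot x}\tau_y\phi_{\omega_1}\|_{H^1}<\eps_0,
\]
then the solution of \eqref{NLS} is global and the following holds. There are $\omega_\pm\in\mathcal O$, $v_\pm\in\R^3$, $h_\pm\in H^1$, $\theta\in C^1(\R,\R)$ and $y\in C^1(\R,\R^3)$ with $\|h_\pm\|_{H^1}+|\omega_\pm-\omega_1|+|v_\pm-v_1|\le C\eps$ and
\begin{equation}\label{eq:scattering}
\lim_{t\to\pm\infty}\|u(t)-e^{\im\theta(t)+\frac\im2v_\pm\cdot x}\tau_{y(t)}\phi_{\omega_\pm}-e^{\im t\Delta}h_\pm\|_{H^1}=0.
\end{equation}
Furthermore, there are $C^1$ functions $\omega,v,\vartheta,D$ of $t$ such that
\begin{equation}\label{eq:split}
u(t)=\tau_{D(t)}\big(e^{\im(\frac12v(t)\cdot x+\vartheta(t))}\phi_{\omega(t)}\big)+A(t)+\widetilde r(t),
\end{equation}
where $A(t)$ is a Schwartz function, $\|A(t)\|_{L^\infty}\to0$ as $|t|\to\infty$, and
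\begin{equation}\label{eq:Str}
\|\widetilde r\|_{L^p(\R,W^{1,q})}\le C\eps\quad\text{for all admissible }(p,q).
\end{equation}
As $t\to\pm\infty$ we have $(\omega,v)\to(\omega_\pm,v_\pm)$ and $(\dot\vartheta,\dot D)\to(\omega_\pm+|v_\pm|^2/4,v_\pm)$.
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{Cu2}, where the bound in \eqref{eq:Str} is $C\|u_0\|_{H^1}$. We have corrected two misprints in the arXiv version of its hypotheses: the sign of $\beta$ in (H3) and (H5), and the right hand side in (H7). If $m=0$, omit (H7), (H8), (H10) and all terms containing $z$ below.
\end{remark}

\begin{remark}
In \cite{Cu2}, (H10) is a condition on the coefficients of a normal form. We state it with coefficients given by an explicit recursion, and we prove in Sect.\ \ref{sec:compare} that the two conditions are equivalent. That section refers to the normal form only in order to interpret the hypothesis of \cite{Cu2}. Sections \ref{sec:setup}--\ref{sec:disp} do not depend on it.
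\end{remark}

The proof runs as follows. Sect.\ \ref{sec:setup} recalls the classical facts that we take for granted, and Sect.\ \ref{sec:res} treats the resolvent. In Sect.\ \ref{sec:profile} we construct the profile, and in Sect.\ \ref{sec:eq} we write the equation of the radiation. The estimates are in Sect.\ \ref{sec:disp}.

We close with some notation. We set $\langle F,G\rangle=\int F\cdot\overline G\,dx$, and $\widehat F$ is the unitary Fourier transform. The Schwartz space is $\cS$, and $H^{k,\sigma}$ is defined by $\langle x\rangle^\sigma\partial^aF\in L^2$ for $|a|\le k$. Multiindexes $\mu\in\N_0^m$ are ordered componentwise, $|\mu|=\sum|\mu_j|$, and $\delta_j$ is the $j$-th unit multiindex. Implicit constants depend only on $\beta$, $\omega_1$ and $v_1$, and $\eps_0$ is small in terms of them.

\section{Linearization and set up}\label{sec:setup}

The boost $u\mapsto e^{\im(\frac12v_1\cdot x-\frac14|v_1|^2t)}\tau_{v_1t}u$ preserves \eqref{NLS}, the free equation and the family of traveling ground states. It changes the $W^{1,q}$ norms by bounded factors. So we assume $v_1=0$.

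Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\cC F=\sigma_1\overline F$. We call a $\C^2$-valued function $F$ \emph{real} if $\cC F=F$. For the real function $U=(u,\overline u)^T$, equation \eqref{NLS} is
\begin{equation}\label{eq:vec}
\im\dot U=-\sigma_3\Delta U+\cN(U),\qquad\cN(U):=\beta(|u|^2)\sigma_3U.
\end{equation}
We extend the derivatives of $\cN$ to complex multilinear maps on $\C^2$. The symmetries of \eqref{eq:vec} that we use are
\[
e^{\im s\cdot\Diamond}=e^{\im\vartheta\sigma_3}\tau_D,\qquad s=(\vartheta,D)\in\R^4,\qquad\Diamond=(\sigma_3,\im\partial_1,\im\partial_2,\im\partial_3).
\]
The \emph{linearization} at $\Phi_\omega=(\phi_\omega,\phi_\omega)^T$ is $\cH_\omega=\sigma_3(-\Delta+\omega)+\cN'(\Phi_\omega)$. We label traveling ground states by $\kappa=(\omega+|v|^2/4,v)\in\R^4$ and set $\Phi_\kappa=e^{\frac\im2\sigma_3v\cdot x}\Phi_\omega$. Then
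\begin{equation}\label{eq:stat}
\begin{aligned}
&(-\sigma_3\Delta+\kappa\cdot\Diamond)\Phi_\kappa+\cN(\Phi_\kappa)=0,\\
&\cH_\kappa:=-\sigma_3\Delta+\kappa\cdot\Diamond+\cN'(\Phi_\kappa)=e^{\frac\im2\sigma_3v\cdot x}\cH_\omega e^{-\frac\im2\sigma_3v\cdot x},
\end{aligned}
\end{equation}
and $\cC\cH_\kappa=-\cH_\kappa\cC$. We always take $\kappa$ close to $\kappa_*=(\omega_1,0)$, and we abbreviate
\[
\Phi_*=\Phi_{\kappa_*},\qquad\cH_0=\sigma_3(-\Delta+\omega_1),\qquad V=\cN'(\Phi_*),\qquad\cH=\cH_0+V.
\]
The matrix $\sigma_3V(x)$ is hermitian.

We use the following classical facts.
\begin{itemize}
\item[(F1)] (See \cite{W1} and Sect.\ 2 of \cite{Cu1}.) The map $\kappa\mapsto\Phi_\kappa\in\cS$ is smooth. The essential spectrum of $\cH_\kappa$ is $\R\setminus(-\omega,\omega)$, and the rest of the spectrum consists of isolated eigenvalues of finite multiplicity. By (H4)--(H5), the eight functions $\Diamond\Phi_\kappa$, $\partial_\kappa\Phi_\kappa$ are a basis of the generalized kernel, and the eigenvalues $\pm\lambda_j$ are semisimple. By elliptic regularity, the corresponding generalized eigenfunctions of $\cH_\kappa$ and $\cH_\kappa^*$ are in $\cS$, and off the spectrum $(\cH_\kappa-\zeta)^{-1}$ acts on $\cS$, smoothly in $(\kappa,\zeta)$.
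\item[(F2)] (Strichartz estimates \cite{KT}.) If $\im\dot w=-\Delta w+f$ on an interval containing $0$, then $\|w\|_{L^\infty H^1\cap L^2W^{1,6}}\lesssim\|w(0)\|_{H^1}+\|f\|_{L^2W^{1,6/5}}$.
\item[(F3)] (See Ch.\ 4 of \cite{Ca}, and \cite{KT} for the endpoint.) Equation \eqref{NLS} is locally well posed in $H^1$. Solutions belong to $C^0H^1\cap C^1H^{-1}\cap L^2_{\rm loc}W^{1,6}$, and they conserve the mass $\|u\|_{L^2}^2$ and the momentum $\Pi(u)=\Im\int\overline u\nabla u\,dx$.
\item[(F4)] (Orbital stability \cite{W2,GSS}, in the form recalled in \cite{CM3}.) By (H4)--(H5), for small $\eps$ the solution is global and $\sup_t\inf_s\|U(t)-e^{\im s\cdot\Diamond}\Phi_*\|_{H^1}\lesssim\eps$.
\end{itemize}
The multiplicities are constant, so the Riesz projections give smooth eigenvalues $\lambda_j(\kappa)$ and smooth bases of eigenfunctions $\xi_j(\kappa)\in\cS$. The eigenfunction for $-\lambda_j(\kappa)$ is $\cC\xi_j(\kappa)$. We write $\xi_j=\xi_j(\kappa_*)$. We let $P_d$ be the sum of the Riesz projections of $\cH$ at $0$ and at the $\pm\lambda_j$, and $P_c=1-P_d$. The operator $P_d$ has finite rank and a Schwartz kernel, and it commutes with $\cC$.

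\section{Some facts on the resolvent}\label{sec:res}

Let $X_\pm=H^{1,\pm3}$. Then $X_+\subset W^{1,6/5}$ and $W^{1,6}\subset X_-$.

\begin{lemma}\label{lem:kernel}
Let $\tau>0$, $s\in\R^4$ and $0<\delta\le1$. In the norm of $B(X_+,X_-)$,
\begin{gather}
\|e^{-\im\tau\cH_0}e^{-\im s\cdot\Diamond}\|\lesssim\langle\tau\rangle^{-3/2},\label{eq:k1}\\
\int_0^\infty\sup_{|s|\le\delta\tau}\|e^{-\im\tau\cH_0}(e^{-\im s\cdot\Diamond}-1)\|\,d\tau\lesssim\delta^{1/2}.\label{eq:k2}
\end{gather}
\end{lemma}
\proof
The operators commute with $\nabla$, so it suffices to bound them from $H^{0,3}$ to $H^{0,-3}$. They are diagonal and unitary in $L^2$. For $s=(\vartheta,D)$, the kernels of the two entries are, up to a constant,
\[
\tau^{-3/2}\exp\Big(\pm\im\Big(\frac{|x-x'+D|^2}{4\tau}-\omega_1\tau-\vartheta\Big)\Big).
\]
This gives \eqref{eq:k1}. If $|s|\le\delta\tau$, the phase differs from its value at $s=0$ by $O(\delta\langle\tau\rangle\langle x\rangle\langle x'\rangle)$. Since $\langle x\rangle^{-2}\in L^2$, the Hilbert--Schmidt norm of the difference is $O(\delta\langle\tau\rangle\tau^{-3/2})$. We use this bound for $\delta^{1/2}\le\tau\le\delta^{-1}$ and \eqref{eq:k1} elsewhere.
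\qed

\medskip
For $\Im\zeta\ge0$ set
\begin{equation}\label{eq:R0}
R_0(\zeta)=\im\int_0^\infty e^{\im\tau\zeta}e^{-\im\tau\cH_0}\,d\tau\in B(X_+,X_-).
\end{equation}
This is $(\cH_0-\zeta)^{-1}$ for $\Im\zeta>0$, and its boundary value for real $\zeta$. By the formula for the kernel, the integrand is compact and norm continuous in $\tau>0$. Hence $R_0(\zeta)$ is compact and continuous in $\zeta$. By the Riemann--Lebesgue lemma it tends to $0$ as $|\zeta|\to\infty$.

Since $\cH_0$ is selfadjoint, $\Im\langle R_0(\Lambda)\Psi,\Psi\rangle\ge0$ for all $\Lambda\in\R$ and $\Psi\in X_+$. For $\Lambda>\omega_1$ only the first component $\Psi_1$ contributes, and
\begin{equation}\label{eq:plemelj}
\Im\langle R_0(\Lambda)\Psi,\Psi\rangle=\Im\langle R_0(\Lambda)\Psi,\sigma_3\Psi\rangle=\frac{\pi}{2\sqrt{\Lambda-\omega_1}}\int_{|k|^2=\Lambda-\omega_1}|\widehat\Psi_1|^2\,dS.
\end{equation}

We move the eigenvalues of $\cH$ into the lower half plane by setting
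\[
W=V-(\cH+\im)P_d\in B(X_-,X_+),\qquad\text{so that}\qquad\cH_0+W=\cH P_c-\im P_d.
\]
Notice that $WY=VY$ when $P_dY=0$.

\begin{lemma}\label{lem:LAP}
The operator $1+R_0(\zeta)W$ is invertible in $X_-$, with inverse bounded uniformly for $\Im\zeta\ge0$.
\end{lemma}
\proof
By the properties of $R_0$ and the Fredholm alternative, it suffices to prove injectivity. Let $Y=R_0(\zeta)\Psi$ with $\Psi=-WY$. Then $(\cH P_c-\im P_d-\zeta)Y=0$. Applying $P_d$ we get $P_dY=0$, so that $\Psi=-VY$ and $\cH Y=\zeta Y$. If $Y\in L^2$, then $Y=0$ by (H9).

It remains to see that $Y\in L^2$. This is clear if $\zeta$ is not in the spectrum of $\cH_0$. If $\zeta=\pm\omega_1$, the kernel of $R_0(\zeta)$ is $O(|x-x'|^{-1})$. Then $\langle x\rangle^{-\sigma}Y\in L^2$ for all $\sigma>1/2$, and (H9) applies. Let $\zeta>\omega_1$. The number $\langle Y,\sigma_3\Psi\rangle=-\langle Y,\sigma_3VY\rangle$ is real, so $\widehat\Psi_1$ vanishes on the sphere in \eqref{eq:plemelj}. As $\langle x\rangle\Psi\in L^1$, the function $\widehat\Psi_1$ is Lipschitz. Thus $\widehat Y_1=\widehat\Psi_1/(|k|^2+\omega_1-\zeta)$ is bounded near the sphere, and $Y\in L^2$. For $\zeta<-\omega_1$, exchange the two components.
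\qed

\medskip
For $\Im\zeta>0$ we have $(\cH-\zeta)^{-1}P_c=(1+R_0(\zeta)W)^{-1}R_0(\zeta)P_c$. By Lemma \ref{lem:LAP} this has a boundary value $R^+(\Lambda)\in B(X_+,X_-)$ at every $\Lambda\in\R$, and $P_dR^+(\Lambda)=0$. For $G=P_cG\in X_+$ we then have
\begin{equation}\label{eq:Psi}
R^+(\Lambda)G=R_0(\Lambda)\Psi,\qquad\text{where }\Psi=G-VR^+(\Lambda)G.
\end{equation}
Since $\sigma_3V$ is hermitian, \eqref{eq:Psi} and \eqref{eq:plemelj} give
\begin{equation}\label{eq:flux}
\Im\langle R^+(\Lambda)G,\sigma_3G\rangle=\Im\langle R_0(\Lambda)\Psi,\Psi\rangle\qquad\text{for }\Lambda>\omega_1.
\end{equation}

\section{The profile and hypothesis (H10)}\label{sec:profile}

Let $\bR$ be the set of minimal elements of $\{\mu\in\N_0^m:\lambda\cdot\mu>\omega_1\}$. If $\alpha\in\bR$, then $2\le|\alpha|\le N+1$, and by (H7) we have $\lambda\cdot\mu<\omega_1$ for all $\mu<\alpha$. Set $\rho(z)^2=\sum_{\alpha\in\bR}|z^\alpha|^2$. For $z\in\C^m$ with $|z|\le1$,
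\begin{equation}\label{eq:rho}
|z^\mu|\le\rho(z)\ \text{ if }\lambda\cdot\mu>\omega_1,\qquad|z|^{N+1}\lesssim\rho(z)\lesssim|z|^2.
\end{equation}
By (H8),
\begin{equation}\label{eq:nonres}
\lambda\cdot\mu\notin\{0,\pm\lambda_1,\dots,\pm\lambda_m\}\qquad\text{for }\mu\in\N_0^m,\ 2\le|\mu|\le N+1.
\end{equation}
We define Schwartz functions by recursion. Set $\varphi_{\delta_j}=\xi_j$, and for $|\mu|\ge2$
\begin{equation}\label{eq:rec}
\begin{aligned}
\cN_\mu&=\sum_{k\ge2}\frac1{k!}\sum_{\substack{\mu^1+\dots+\mu^k=\mu\\\mu^1,\dots,\mu^k\ne0}}\cN^{(k)}(\Phi_*)(\varphi_{\mu^1},\dots,\varphi_{\mu^k})&&\text{if }\lambda\cdot\mu<\omega_1\text{ or }\mu\in\bR,\\
\varphi_\mu&=-(\cH-\lambda\cdot\mu)^{-1}\cN_\mu&&\text{if }\lambda\cdot\mu<\omega_1.
\end{aligned}
\end{equation}
The inverse exists by \eqref{eq:nonres}. Let $\bL=\{\pm\lambda\cdot\alpha:\alpha\in\bR\}$. For positive $\Lambda\in\bL$ set
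\[
G_\Lambda(z)=\sum_{\alpha\in\bR,\ \lambda\cdot\alpha=\Lambda}z^\alpha P_c\cN_\alpha,\qquad G_{-\Lambda}(z)=-\cC G_\Lambda(z),
\]
and let $G(z)=\sum_{\Lambda\in\bL}G_\Lambda(z)$. We can now state the last hypothesis.
\begin{itemize}
\item[(H10)] There is $c>0$ such that for all $z\in\C^m$
\begin{equation}\label{eq:FGR}
\sum_{\Lambda\in\bL,\ \Lambda>0}\Im\langle R^+(\Lambda)G_\Lambda(z),\sigma_3G_\Lambda(z)\rangle\ge c\,\rho(z)^2.
\end{equation}
\end{itemize}

Let $\mathbb E=\R^4\times\R^4\times\C^m$. Given a real function $\Phi(\kappa,z)$, we define for $a=(a_s,a_\kappa,a_z)\in\mathbb E$
\[
\cT(\kappa,z)a=\im a_s\cdot\Diamond\Phi+a_\kappa\cdot\partial_\kappa\Phi+a_z\cdot\partial_z\Phi+\overline{a_z}\cdot\partial_{\overline z}\Phi.
\]
This is the derivative of $e^{\im s\cdot\Diamond}\Phi(\kappa,z)$ at $s=0$. Suppose that
\begin{equation}\label{eq:Phi}
\Phi(\kappa,z)=\Phi_\kappa+z\cdot\xi(\kappa)+\overline z\cdot\cC\xi(\kappa)+O(|z|^2).
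\end{equation}
Then, by (F1), $\cT(\kappa,0)$ is an isomorphism from $\mathbb E$ onto the real elements of the generalized eigenspace of $\cH_\kappa$ for $0$ and the $\pm\lambda_j(\kappa)$.

\begin{proposition}\label{prop:profile}
There are a real function $\Phi(\kappa,z)\in\cS$ of the form \eqref{eq:Phi} and a function
\begin{equation}\label{eq:X}
\cX(\kappa,z)=\big(\kappa,\,0,\,(-\im\lambda_j(\kappa)z_j)_j\big)+O(|z|^2)\in\mathbb E,
\end{equation}
both polynomial in $(z,\overline z)$ and smooth in $\kappa$, with the following properties. The error
\[
\cE:=-\sigma_3\Delta\Phi+\cN(\Phi)-\im\cT\cX
\]
satisfies $\|\cE\|_{X_+}\lesssim\rho(z)$ near $(\kappa_*,0)$, and for all $\alpha\in\bR$
\begin{equation}\label{eq:err}
\|P_c\cE-G(z)\|_{X_+}+|(\cX_z\cdot\partial_z+\im\lambda\cdot\alpha)z^\alpha|\lesssim(|\kappa-\kappa_*|+|z|)\rho(z).
\end{equation}
\end{proposition}
\proof
Let $\bP$ be the set of pairs $(\mu,\nu)$ with $|\mu|+|\nu|\le N+1$, $\lambda\cdot\mu<\omega_1$ and $\lambda\cdot\nu<\omega_1$. We remove from the Taylor expansion of $\cE$ all monomials $z^\mu\overline z^\nu$ with $(\mu,\nu)\in\bP$. We start with the terms displayed in \eqref{eq:Phi} and \eqref{eq:X}, for which $\cE=O(|z|^2)$ by \eqref{eq:stat}.

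Let $2\le n\le N+1$, and suppose the monomials of degree less than $n$ have been removed. Let $\sum z^\mu\overline z^\nu K_{\mu\nu}$ be the part of $\cE$ of degree $n$ with indexes in $\bP$. Add $\sum z^\mu\overline z^\nu\Phi_{\mu\nu}$, with the same indexes, to $\Phi$, and add a homogeneous polynomial $\cX^{(n)}$ of degree $n$ to $\cX$. With $\Lambda_{\mu\nu}=\lambda(\kappa)\cdot(\mu-\nu)$, the change in $\cE$ is
\[
\sum z^\mu\overline z^\nu(\cH_\kappa-\Lambda_{\mu\nu})\Phi_{\mu\nu}-\im\cT(\kappa,0)\cX^{(n)}+O(|z|^{n+1}).
\]
We have $|\Lambda_{\mu\nu}|<\omega$. By (H6) and (H8), either $\Lambda_{\mu\nu}$ is in the resolvent set of $\cH_\kappa$ for all $\kappa$ near $\kappa_*$, or it is identically equal to $0$ or to one of the $\pm\lambda_j(\kappa)$. So the Riesz projection $P_{\mu\nu}$ of $\cH_\kappa$ at $\Lambda_{\mu\nu}$, which is zero in the first case, is smooth in $\kappa$. We choose
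\begin{align*}
\Phi_{\mu\nu}&=-(\cH_\kappa-\Lambda_{\mu\nu})^{-1}(1-P_{\mu\nu})K_{\mu\nu},\\
\cT(\kappa,0)\cX^{(n)}&=-\im\sum z^\mu\overline z^\nu P_{\mu\nu}K_{\mu\nu}.
\end{align*}
From $\cC\cE=-\cE$ we get $\cC K_{\mu\nu}=-K_{\nu\mu}$. Since $\cC$ anticommutes with $\cH_\kappa$, we have $\cC\Phi_{\mu\nu}=\Phi_{\nu\mu}$, and the right hand side of the second equation is real. Thus $\Phi$ stays real, $\cX^{(n)}$ is well defined, and the induction is complete.

By construction, the nonlinear monomials $z^\mu\overline z^\nu$ in $\cX_s$ and $\cX_\kappa$ have $\lambda\cdot(\mu-\nu)=0$. Those in the $j$-th component of $\cX_z$ have $\lambda\cdot(\mu-\nu)=\lambda_j$. By \eqref{eq:nonres}, all of them have $\mu\ne0$ and $\nu\ne0$. This has two consequences.

First, the nonlinear part of $\cX_z$ contributes to $\cX_z\cdot\partial_zz^\alpha$ monomials $z^{\alpha-\delta_j+\mu}\overline z^\nu$ with $\nu\ne0$ and $\lambda\cdot(\alpha-\delta_j+\mu)>\omega_1$. They are $O(|z|\rho)$ by \eqref{eq:rho}. This bounds the second term in \eqref{eq:err}.

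Second, the nonlinear part of $\cX$ does not contribute to the monomials of $\cE$ which are free of $\overline z$. So the coefficient of $z^\mu$ in $\cE(\kappa_*,z)$, for $|\mu|\ge2$, is $(\cH-\lambda\cdot\mu)\Phi_{\mu0}$ plus the first sum in \eqref{eq:rec}, computed with the $\Phi_{\mu'0}$ in place of the $\varphi_{\mu'}$. By induction, $\Phi_{\mu0}(\kappa_*)=\varphi_\mu$ for $\lambda\cdot\mu<\omega_1$. Hence for $\alpha\in\bR$ the coefficients of $z^\alpha$ and $\overline z^\alpha$ in $\cE(\kappa_*,z)$ are $\cN_\alpha$ and $-\cC\cN_\alpha$.

Every other monomial left in $\cE$ in degree at most $N+1$ is a proper multiple of some $z^\alpha$ or $\overline z^\alpha$, by (H7). It is therefore $O(|z|\rho)$. So is the Taylor remainder $O(|z|^{N+2})$, by \eqref{eq:rho}. The coefficients are smooth in $\kappa$, and the bounds on $\cE$ follow.
\qed

\section{The equation of the radiation}\label{sec:eq}

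\begin{lemma}\label{lem:mod}
There is $\mathbf p=(s,\kappa,z)\in C^1(\R,\mathbb E)$ such that for all $t$
\begin{equation}\label{eq:mod}
U=e^{\im s\cdot\Diamond}(\Phi(\kappa,z)+\eta),\qquad P_d\eta=0,\qquad|\kappa-\kappa_*|+|z|+\|\eta\|_{H^1}\lesssim\eps.
\end{equation}
\end{lemma}
\proof
The map $(U,\mathbf p)\mapsto P_d(e^{-\im s\cdot\Diamond}U-\Phi(\kappa,z))$ is smooth for real $U\in H^{-1}$, with values in the real elements of the range of $P_d$. At $(\Phi_*,(0,\kappa_*,0))$ it vanishes, and its derivative in $\mathbf p$ is the isomorphism $-\cT(\kappa_*,0)$. The implicit function theorem gives the decomposition near $\Phi_*$, with bounds linear in $\|U-\Phi_*\|_{H^1}$. We transport it by the group $e^{\im s\cdot\Diamond}$. The function $e^{\im s\cdot\Diamond}\Phi_*$ is close to $\Phi_*$ only when $s$ is close to $2\pi\Z\times\{0\}$, so the local decompositions agree modulo $2\pi$ in $\vartheta$. We conclude by (F3) and (F4).
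\qed

\begin{lemma}\label{lem:eq}
Let $b=\dot s-\kappa_*$. Then
\begin{equation}\label{eq:eta}
\im\dot\eta=(\cH_0+b\cdot\Diamond)\eta+W\eta+G(z)+F,
\end{equation}
and for all $t\in\R$ and $\alpha\in\bR$ we have
\begin{gather}
|b|\lesssim\eps,\qquad|\dot s-\kappa|\lesssim|z|^2+\|\eta\|_{L^6},\label{eq:b}\\
\|F\|_{W^{1,6/5}}+|(\partial_t+\im\lambda\cdot\alpha)z^\alpha|\lesssim\eps\big(\rho(z)+\|\eta\|_{W^{1,6}}\big).\label{eq:F}
\end{gather}
\end{lemma}
\proof
Set $\mathbf m=\dot{\mathbf p}-\cX(\kappa,z)$ and $M=\cN(\Phi+\eta)-\cN(\Phi)-V\eta$. Substituting \eqref{eq:mod} in \eqref{eq:vec}, we get
\begin{equation}\label{eq:eta0}
\im\dot\eta=(\cH+b\cdot\Diamond)\eta+M+\cE-\im\cT\mathbf m.
\end{equation}
Write $M=(\cN'(\Phi)-V)\eta+M_2$, where $\|\cN'(\Phi)-V\|_{W^{1,3/2}}\lesssim\eps$. By (H1)--(H2), $|\cN''(U)|\lesssim|U|+|U|^3$ and $|\cN'''(U)|\lesssim1+|U|^2$. Therefore
\begin{align*}
|M_2|&\lesssim(|\Phi||\eta|+|\eta|^2+|\eta|^4)|\eta|,\\
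|\nabla M_2|&\lesssim(|\Phi||\eta|+|\eta|^2+|\eta|^4)|\nabla\eta|+|\nabla\Phi|(|\eta|+|\eta|^3)|\eta|.
\end{align*}
The factors in front of the last $|\eta|$ or $|\nabla\eta|$ are $O(\eps)$ in $L^{3/2}$, because $\|\eta\|_{L^3\cap L^6}\lesssim\eps$. By H\"older's inequality,
\[
\|M\|_{L^{6/5}}\lesssim\eps\|\eta\|_{L^6},\qquad\|M\|_{W^{1,6/5}}\lesssim\eps\|\eta\|_{W^{1,6}}.
\]

Apply $P_d$ to \eqref{eq:eta0}. This gives $\im P_d\cT\mathbf m=P_d(b\cdot\Diamond\eta+M+\cE)$. We have $\cT=\cT(\kappa_*,0)+O(\eps)$ and $|b|\lesssim|\mathbf m|+\eps$. Hence $|\mathbf m|\lesssim(|\mathbf m|+\eps)\|\eta\|_{L^6}+\rho(z)$, and so
\begin{equation}\label{eq:m}
|\mathbf m|\lesssim\rho(z)+\eps\|\eta\|_{L^6}.
\end{equation}
Together with \eqref{eq:X}, this proves \eqref{eq:b}. Together with \eqref{eq:err} and $|\partial_zz^\alpha|\lesssim\eps$, it bounds the second term in \eqref{eq:F}.

Now apply $P_c$ to \eqref{eq:eta0}. Since $W\eta=V\eta$, we obtain \eqref{eq:eta} with
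\[
F=P_cM+(P_c\cE-G(z))-\im P_c\cT\mathbf m-P_d(b\cdot\Diamond\eta).
\]
We have $P_c\cT=O(\eps)$, because $P_c\cT(\kappa_*,0)=0$. The bound on $F$ follows from \eqref{eq:err}, \eqref{eq:b} and \eqref{eq:m}.
\qed

\section{Dispersion}\label{sec:disp}

\begin{theorem}\label{thm:bounds}
We have $\|\eta\|_{L^2(\R,W^{1,6})}+\|\rho(z)\|_{L^2(\R)}\lesssim\eps$.
\end{theorem}

The bounds of Sect.\ \ref{sec:eq} are uniform in time. After a time translation, it is thus enough to prove the estimate on $[0,T]$, with a constant independent of $T$. Until Subsect.\ \ref{subsec:end}, all norms in time are over $[0,T]$. We may assume $\eps>0$, and we set
\[
\cQ=\eps+\|\rho(z)\|_{L^2}+\|\eta\|_{L^2W^{1,6}}.
\]
This is finite by (F3). There are three steps.
\begin{itemize}
\item[(i)] Estimate the modulated linear flow.
\item[(ii)] Show that $\eta$ is, up to small errors, the free wave emitted by an explicit source $\Psi$.
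\item[(iii)] Compute the mass of this wave.
\end{itemize}

\subsection{Step (i): the linear flow}

The propagator of $\cH_0+b\cdot\Diamond$ and its Duhamel operator are
\[
\cU(t,t')=e^{-\im(t-t')\cH_0}e^{-\im\int_{t'}^tb\cdot\Diamond},\qquad\cK f(t)=-\im\int_0^t\cU(t,t')f(t')\,dt'.
\]
We write $\cK_0$ for $\cK$ with $b=0$. The group $e^{\im s\cdot\Diamond}$ is isometric on every $W^{1,q}$ and commutes with $\cH_0$. So (F2) gives, for $S=L^\infty H^1\cap L^2W^{1,6}$,
\begin{equation}\label{eq:Str2}
\|\cU(\cdot,0)w\|_S\lesssim\|w\|_{H^1},\qquad\|\cK f\|_S\lesssim\|f\|_{L^2W^{1,6/5}}.
\end{equation}

\begin{lemma}\label{lem:linear}
Uniformly in $T$, for $f\in L^2X_+$ and $g\in L^2X_-$,
\begin{align}
\|(\cK-\cK_0)f\|_{L^2X_-}&\lesssim\eps^{1/2}\|f\|_{L^2X_+},\label{eq:lin1}\\
\|g\|_{L^2X_-}&\lesssim\|g-\cK Wg\|_{L^2X_-}.\label{eq:lin2}
\end{align}
\end{lemma}
\proof
The first bound follows from \eqref{eq:k2}, \eqref{eq:b} and Young's inequality in time. In view of it, we need to prove \eqref{eq:lin2} only for $\cK_0$. Let $h=g-\cK_0Wg$ on $[0,T]$ and $h=0$ for $t>T$, and let $\widetilde h(\zeta)=\int_0^\infty e^{\im t\zeta}h(t)\,dt$. By Lemma \ref{lem:LAP}, $(1+R_0(\zeta)W)^{-1}\widetilde h(\zeta)$ is in the Hardy space of the upper half plane with values in $X_-$. By the Paley--Wiener theorem, it is the transform of some $g_1\in L^2(\R_+,X_-)$ with norm $O(\|h\|_{L^2X_-})$. By \eqref{eq:R0}, $\cK_0$ is transformed into $-R_0(\zeta)$, so $g_1-\cK_0Wg_1=h$. By \eqref{eq:k1} and Gronwall's inequality, $g_1=g$ on $[0,T]$.
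\qed

\subsection{Step (ii): the outgoing wave}\label{subsec:ii}

For $\Lambda\in\bL$ set
\[
Y_\Lambda(t)=-R^+(\Lambda)G_\Lambda(z(t)),\qquad\Psi_\Lambda(t)=G_\Lambda(z(t))+VY_\Lambda(t).
\]
Let $Y=\sum_{\Lambda\in\bL}Y_\Lambda$ and $\Psi=\sum_{\Lambda\in\bL}\Psi_\Lambda$. By \eqref{eq:Psi} and $P_dY=0$,
\begin{equation}\label{eq:Y}
Y_\Lambda=-R_0(\Lambda)\Psi_\Lambda,\qquad\Psi=G(z)+WY.
\end{equation}
Each $\Psi_\Lambda$ is a combination, with fixed coefficients in $X_+$, of the $z^\alpha$ with $\lambda\cdot\alpha=\Lambda$ or of the $\overline z^\alpha$ with $\lambda\cdot\alpha=-\Lambda$. So \eqref{eq:F} gives
\begin{equation}\label{eq:osc}
\begin{gathered}
\|\Psi_\Lambda\|_{L^\infty X_+}\lesssim\eps^2,\qquad\|\Psi_\Lambda\|_{L^2X_+}\lesssim\|\rho(z)\|_{L^2},\\
\|(\partial_t+\im\Lambda)\Psi_\Lambda\|_{L^2X_+}\lesssim\eps\cQ.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:out}
We have
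\begin{align}
\|\cK\Psi-Y\|_{L^2X_-}&\lesssim\eps^{1/2}\cQ,\label{eq:out1}\\
\|\eta-\cK\Psi\|_S&\lesssim\eps+\eps^{1/2}\cQ.\label{eq:out2}
\end{align}
\end{lemma}
\proof
By \eqref{eq:lin1}, we may replace $\cK$ by $\cK_0$ in \eqref{eq:out1}. Extend $\Psi_\Lambda$ by zero to $t<0$. By \eqref{eq:R0} and \eqref{eq:Y},
\[
\cK_0\Psi_\Lambda(t)-Y_\Lambda(t)=-\im\int_0^\infty e^{-\im\tau\cH_0}\big[\Psi_\Lambda(t-\tau)-e^{\im\Lambda\tau}\Psi_\Lambda(t)\big]d\tau.
\]
We bound the $L^2_tX_+$ norm of the bracket using \eqref{eq:osc}. It is always $O(\cQ)$. The region $t\ge\tau$ contributes $O(\tau\eps\cQ)$, by the fundamental theorem of calculus. The region $t<\tau$ contributes $O(\tau^{1/2}\eps^2)$. As $\eps\le\cQ$, the norm is $O(\min\{1,\eps\langle\tau\rangle\}\cQ)$. Now \eqref{eq:out1} follows from \eqref{eq:k1} and
\[
\int_0^\infty\langle\tau\rangle^{-3/2}\min\{1,\eps\langle\tau\rangle\}\,d\tau\lesssim\eps^{1/2}.
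\]

Set $g=\eta-Y$. By \eqref{eq:eta} and \eqref{eq:Y},
\begin{equation}\label{eq:Duh}
\eta-\cK\Psi=\cU(\cdot,0)\eta(0)+\cK F+\cK Wg.
\end{equation}
By \eqref{eq:F} and \eqref{eq:Str2}, the first two terms on the right are $O(\eps+\eps\cQ)$ in $S$, and hence in $L^2X_-$. We rewrite \eqref{eq:Duh} as
\[
g-\cK Wg=\cU(\cdot,0)\eta(0)+\cK F+(\cK\Psi-Y).
\]
Then \eqref{eq:lin2} and \eqref{eq:out1} give $\|g\|_{L^2X_-}\lesssim\eps+\eps^{1/2}\cQ$. By \eqref{eq:Str2}, $\|\cK Wg\|_S$ obeys the same bound, and \eqref{eq:Duh} yields \eqref{eq:out2}.
\qed

\medskip
We use \eqref{eq:out2} twice. Since $\|\cK\Psi\|_S\lesssim\|\rho(z)\|_{L^2}$, it gives
\begin{equation}\label{eq:Q}
\cQ\lesssim\eps+\|\rho(z)\|_{L^2}.
\end{equation}
Since $\|\eta(T)\|_{L^2}\lesssim\eps$ by orbital stability, it also gives
\begin{equation}\label{eq:upper}
\|\cK\Psi(T)\|_{L^2_x}\lesssim\eps+\eps^{1/2}\cQ.
\end{equation}

\subsection{Step (iii): the Fermi golden rule}

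The function $w=\cK\Psi$ solves $\im\dot w=(\cH_0+b\cdot\Diamond)w+\Psi$ with $w(0)=0$, and $\cU$ is unitary in $L^2$. With \eqref{eq:out1}, this gives
\begin{equation}\label{eq:mass}
\begin{aligned}
\|\cK\Psi(T)\|_{L^2_x}^2&=2\Im\int_0^T\langle\Psi,\cK\Psi\rangle\,dt\\
&=2\sum_{\Lambda,\Lambda'\in\bL}\Im\int_0^T\langle\Psi_\Lambda,Y_{\Lambda'}\rangle\,dt+O(\eps^{1/2}\cQ^2).
\end{aligned}
\end{equation}
Let $\Lambda\ne\Lambda'$ and $h=\langle\Psi_\Lambda,Y_{\Lambda'}\rangle$. By \eqref{eq:Y} and \eqref{eq:osc}, we have $|h|\lesssim\eps^4$ and $\|\dot h+\im(\Lambda-\Lambda')h\|_{L^1}\lesssim\eps\cQ^2$. Hence $\int_0^Th\,dt=O(\eps\cQ^2)$.

The diagonal terms are $\Im\langle\Psi_\Lambda,Y_\Lambda\rangle=\Im\langle R_0(\Lambda)\Psi_\Lambda,\Psi_\Lambda\rangle\ge0$. By \eqref{eq:flux} and (H10), those with $\Lambda>0$ add up to at least $c\rho(z)^2$. Comparing \eqref{eq:mass} with \eqref{eq:upper}, we find
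\[
\|\rho(z)\|_{L^2}^2\lesssim\eps^2+\eps^{1/2}\cQ^2.
\]
Then \eqref{eq:Q} gives $\cQ\lesssim\eps+\eps^{1/4}\cQ$, and so $\cQ\lesssim\eps$. This proves Theorem \ref{thm:bounds}.
\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:end}

Let $(\vartheta,D)=s$, and let $(\omega,v)$ correspond to $\kappa$. Let $A$ and $\widetilde r$ be the first components of $e^{\im s\cdot\Diamond}(\Phi(\kappa,z)-\Phi_\kappa)$ and of $e^{\im s\cdot\Diamond}\eta$. Then \eqref{eq:split} holds. Estimate \eqref{eq:Str} follows by interpolation from Theorem \ref{thm:bounds} and \eqref{eq:mod}.

By Theorem \ref{thm:bounds} and \eqref{eq:F}, each $z^\alpha$ is in $H^1(\R)$. So $z(t)\to0$ as $|t|\to\infty$, by \eqref{eq:rho}. Hence the Schwartz function $A(t)$ tends to $0$ in $L^\infty\cap H^1$.

The source $W\eta+G(z)+F$ in \eqref{eq:eta} belongs to $L^2(\R,W^{1,6/5})$. By \eqref{eq:Str2} on the intervals $[t,t']$ with $t,t'\to\pm\infty$, the function
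\[
\cU(0,t)\eta(t)=e^{-\im t\sigma_3\Delta}e^{\im(s(t)-s(0))\cdot\Diamond}\eta(t)
\]
converges in $H^1$. So there are $h_\pm$ with $\|h_\pm\|_{H^1}\lesssim\eps$ and $\|\widetilde r(t)-e^{\im t\Delta}h_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.

By density and the dispersive estimate, $\|e^{\im t\Delta}h_\pm\|_{L^6}\to0$. The cross terms in the mass and in the momentum of \eqref{eq:split} therefore vanish in the limit, and
\[
\|u_0\|_{L^2}^2=\|\phi_{\omega(t)}\|_{L^2}^2+\|h_\pm\|_{L^2}^2+o(1),\qquad\Pi(u_0)=\tfrac12v(t)\|\phi_{\omega(t)}\|_{L^2}^2+\Pi(h_\pm)+o(1).
\]
The first identity and (H4) show that $\omega(t)$ has a limit $\omega_\pm$. The second then shows that $v(t)$ has a limit $v_\pm$. By \eqref{eq:mod}, $|\omega_\pm-\omega_1|+|v_\pm|\lesssim\eps$. By \eqref{eq:b}, $\dot s-\kappa\to0$. Finally, \eqref{eq:scattering} holds with $y=D$ and with any $\theta\in C^1$ equal to $\vartheta-\frac12v_\pm\cdot D$ for $\pm t\ge1$.
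\qed

\begin{remark}
In \cite{Cu2} the parameters $(\omega,v,\vartheta,D)$ are fixed by orthogonality to the generalized kernel of $\cH_\omega^*$. They are determined by pairings of $U$ with Schwartz functions, so they differ from ours by $O(|z|+\|\eta\|_{L^6})$, which tends to $0$. Thus \eqref{eq:split}--\eqref{eq:Str} hold for them too, with the same $\widetilde r$ and with the difference of the two solitons included in $A$.
\end{remark}

\section{Hypothesis (H10) in normal form coordinates}\label{sec:compare}

In \cite{Cu2} the FGR is imposed at the frequency $\omega_0$ such that $\|\phi_{\omega_0}\|_{L^2}=\|u_0\|_{L^2}$. The datum $u_0=\phi_{\omega_1}$ is allowed there, so the hypothesis covers $\omega_0=\omega_1$. We recall how its coefficients are defined in that case, using the same basis $\xi_j$.

The Darboux and Birkhoff transformations give coordinates $(z,f)$, with $f=P_cf$, for the functions with the mass of $\Phi_*$ and zero momentum, modulo the group $e^{\im s\cdot\Diamond}$. The point with coordinates $(z,f)$ is
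\[
\Xi(z,f)=\Phi_*+z\cdot\xi+\overline z\cdot\cC\xi+f+\text{higher order terms}.
\]
For $\ell$ as large as we like, $\Xi(z,0)$ is a $C^\ell$ function of $z$ with values in $H^{\ell,\ell}$. So is $\partial_f\Xi(z,0)$ applied to sufficiently regular and decaying functions, such as the coefficients below. In these coordinates the NLS, at the points with $f=0$, reads
\begin{equation}\label{eq:NF}
\begin{aligned}
\im\dot z_j&=\lambda_jz_j+\partial_{\overline z_j}Z_0+O(|z|^{2N+1}),\\
\im\dot f&=\sum_{|\lambda\cdot(\mu-\nu)|>\omega_1}z^\mu\overline z^\nu G^0_{\mu\nu}+O(|z|^{2N+1}).
\end{aligned}
\end{equation}
Here $Z_0$ is a real polynomial whose monomials have degree at least $3$ and satisfy $\lambda\cdot\mu=\lambda\cdot\nu$, and $G^0_{\mu\nu}=P_cG^0_{\mu\nu}$. Let $G^0_\Lambda(z)$ be the sum of the $z^\alpha G^0_{\alpha0}$ over $\alpha\in\bR$ with $\lambda\cdot\alpha=\Lambda$. The hypothesis of \cite{Cu2} is
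\begin{equation}\label{eq:FGR0}
\sum_{\Lambda\in\bL,\ \Lambda>0}\Lambda\Im\langle R^+(\Lambda)G^0_\Lambda(z),\sigma_3G^0_\Lambda(z)\rangle\approx\rho(z)^2.
\end{equation}

\begin{lemma}\label{lem:compare}
For every positive $\Lambda\in\bL$ and every $z$,
\[
\Im\langle R^+(\Lambda)G^0_\Lambda(z),\sigma_3G^0_\Lambda(z)\rangle=\Im\langle R^+(\Lambda)G_\Lambda(z),\sigma_3G_\Lambda(z)\rangle.
\]
These terms are nonnegative and $O(\rho(z)^2)$, so \eqref{eq:FGR0} is equivalent to \eqref{eq:FGR}.
\end{lemma}
\proof
For a function $h(z)$, write $h_\mu$ for its Taylor coefficient of $z^\mu\overline z^0$. Let $\mathcal D$ be the derivative along the vector field in the first line of \eqref{eq:NF}. By \eqref{eq:nonres}, the nonlinear monomials of degree at most $N+1$ in $\dot z$ and $\dot{\overline z}$ all contain a factor $\overline z_k$. Hence
\[
(\mathcal Dh)_\mu=-\im(\lambda\cdot\mu)h_\mu\qquad\text{for }|\mu|\le N+1.
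\]
Set $\Theta(z)=\Xi(z,0)$. Substituting $U=e^{\im s\cdot\Diamond}\Xi(z,f)$ in \eqref{eq:vec}, we get at $f=0$
\begin{equation}\label{eq:Theta}
-\sigma_3\Delta\Theta+\cN(\Theta)+a\cdot\Diamond\Theta-\im\mathcal D\Theta=\partial_f\Xi(z,0)(\im\dot f),
\end{equation}
where $a(z)\in\R^4$ is the value of $\dot s$. The four functions $\Diamond\Phi_*$ are independent, so \eqref{eq:Theta} determines $a$ as a $C^{N+1}$ function of $z$. Its terms of degree $0$ and $1$ show that $a=\kappa_*+O(|z|^2)$. By the minimality of the elements of $\bR$, the coefficient of $z^\mu$ on the right of \eqref{eq:Theta} is $0$ if $\lambda\cdot\mu<\omega_1$, and is $G^0_{\mu0}$ if $\mu\in\bR$.

We now replace $\Theta$ by $e^{\im s_0(z)\cdot\Diamond}\Theta$, where
\[
s_0(z)=2\Re\sum_{2\le|\mu|\le N+1}\frac{\im a_\mu}{\lambda\cdot\mu}z^\mu.
\]
This multiplies the right hand side of \eqref{eq:Theta} by $e^{\im s_0\cdot\Diamond}$, which does not affect the coefficients just computed. It does not affect $\Theta_{\delta_j}=\xi_j$ either. It replaces $a$ by $a-\mathcal Ds_0$. So we may assume that $a_\mu=0$ for $1\le|\mu|\le N+1$.

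The coefficient of $z^\mu$ on the left of \eqref{eq:Theta} is now $(\cH-\lambda\cdot\mu)\Theta_\mu$ plus the first sum in \eqref{eq:rec}, computed with the $\Theta_{\mu'}$. By induction, $\Theta_\mu=\varphi_\mu$ for $\mu\ne0$ with $\lambda\cdot\mu<\omega_1$. For $\alpha\in\bR$ we then get $G^0_{\alpha0}=\cN_\alpha+(\cH-\lambda\cdot\alpha)\Theta_\alpha$. Applying $P_c$, we obtain
\[
G^0_\Lambda(z)=G_\Lambda(z)+(\cH-\Lambda)\chi\qquad\text{for some }\chi=P_c\chi\in H^{3,3}.
\]
Since $R^+(\Lambda)(\cH-\Lambda)\chi=\chi$, the functions $\Psi$ which \eqref{eq:Psi} associates to $G^0_\Lambda$ and to $G_\Lambda$ differ by $(\cH_0-\Lambda)\chi$. The Fourier transform of the first component of this difference vanishes on the sphere $|k|^2=\Lambda-\omega_1$. The lemma follows from \eqref{eq:flux} and \eqref{eq:plemelj}.
\qed

\end{document}
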